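\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\bbk{{\Bbbk}}
\def\oO{{\mathcal O}}
\def\oR{{\mathcal R}}
\def\oP{{\mathcal P}}
\def\oE{{\mathcal E}}
\def\ash{{\text{\rm !`}}}
\def\End{{\rm End}}
\def\Or{{\rm or}}

\begin{document}

\title{Minimal models for operads of directed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Arkhipov and Poliakova that the operad of
face chains of a short polytope is Koszul and self-dual. For polytopes
directed by a linear functional, it holds in the simple case and up to
dimension three, and it fails in every higher dimension. For an
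arbitrary polytope with a generic direction we construct a Koszul
self-dual suboperad, whose minimal model consists of cellular chains of
convex polytopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A linear functional that is not constant on any edge of a convex
polytope $P$ directs its edges, so one may speak of chains
$F_1\le\cdots\le F_n$ of faces. Arkhipov and Poliakova~\cite{AP}
organized these chains into a colored operad $\oO_P$. Its
Poincar\'e--Hilbert series contains the `magic formulas' for the
diagonals of simplices, cubes and freehedra. When $\oO_P$ is Koszul and
self-dual, this series is an involution, a structure called in~\cite{AP}
an integrated $A_\infty$-coalgebra. They conjectured that $\oO_P$ is
Koszul and self-dual whenever $P$ is {\em short}, which means that all
nontrivial chains have positive excess, see Subsection~\ref{s:operads}.
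For polytopes that are not short, such as associahedra and permutahedra
of large dimension, they asked how the class of chains should be
restricted.

\vskip .5em\noindent
{\bf Our aim} is to settle the conjecture and to answer the question.

\vskip .5em\noindent
{\bf Earlier work and the context.}
The conjecture was proved in~\cite{AP} for simplices, cubes and
polygons, using Gr\"obner bases. Poliakova showed that freehedra are
short~\cite{P1}, and measured how far permutahedra and associahedra are
from being so~\cite{P2}. For chains of length two, a suitable
restriction is known from Laplante-Anfossi's work on
diagonals~\cite{LA}. It is a form of the displacement rule of Fulton and
Sturmfels~\cite{FS}. Finding its analogue for longer chains is the
question left open in~\cite{AP}.

Our answer adapts the notion of coherence due to Billera and
Sturmfels~\cite{BS}. It links the conjecture to the problem of deciding
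when all cellular strings of a polytope are coherent. Edman, Jiradilok,
Liu and McConville~\cite{EJLM} solved that problem for zonotopes. For
general polytopes they deduced from~\cite{BKS} that all strings are
coherent exactly when the poset of proper strings is a sphere. Monotone
path polytopes were also studied recently, under a stratification
hypothesis, by Micha{\l}ek, Monin and Wang~\cite{MMW}.

\vskip .5em\noindent
{\bf The results.} They are located as follows.

$\bullet$ For {\em every} polytope and a generic functional, the
coherent chains span a suboperad $\oR_P\subset\oO_P$ whose nontrivial
operations have positive excess. This operad is Koszul and self-dual, and
has a polytopal minimal model (Theorem~\ref{t:model}).

$\bullet$ The operad $\oO_P$ is Koszul and self-dual if and only if all
cellular strings of $P$ are coherent. This is already forced by the
involutive property modulo~$2$, and it implies shortness
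(Theorem~\ref{t:criterion}).

$\bullet$ The conjecture is true for simple polytopes, in particular for
freehedra (Theorem~\ref{t:simple}), and in dimensions at most three
(Theorem~\ref{t:three}).

$\bullet$ The conjecture is false in each dimension $d\ge4$. There is a
short simplicial $4$-polytope with eight vertices whose operad is not
even quadratic (Theorem~\ref{t:counter}).

\vskip .5em\noindent
{\bf Methods used.}
The guiding idea comes from Batanin, Markl and Obradovi\'c~\cite{BMO}.
They prove that a quasi-free operad is a resolution by recognizing the
trees spanning each of its components as the faces of a truncated
simplex, so that acyclicity follows from convexity.

In our situation the polytope to be truncated has to be found first. To
a chain we attach the cone of lines, parallel to the given functional,
that visit the normal cones of its members in order. A Vandermonde
argument shows that, for a coherent chain and a generic functional, the
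dimension of this cone equals the excess. Its faces are then the
factorizations of the chain. We truncate a cross-section of the cone in
the manner of~\cite{BMO,DP,FK} and obtain a polytope whose faces are
trees. The orientations of the cones account for the signs in the
self-duality. Polytopes whose faces factorize in general position were
used to build differentials also in~\cite{KKS}.

\vskip .5em\noindent
{\bf Limitations.}
In~\cite{AP} the direction of a polytope may be an abstract orientation.
Our positive results require it to come from a linear functional, and
our counterexamples are of this kind too. The operad $\oR_P$ is defined
in terms of the functional, not merely of the orientation. We do not
claim that it is compatible with the operadic compositions among
associahedra.

\vskip .5em\noindent
{\bf Applications.}
The cellular chains of every convex polytope form an integrated
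$A_\infty$-coalgebra (Corollary~\ref{c:involution}). A simple polytope
has only coherent cellular strings if and only if it is short. This
answers \cite[Question~1.1]{EJLM} for generic projections of simple
polytopes to a line.

\vskip .5em\noindent
{\bf Plan of the paper.}
Section~\ref{s:rec} fixes the terminology and states the results that we
quote. Section~\ref{s:model} treats coherent chains.
Section~\ref{s:all} returns to $\oO_P$ and to the conjecture.

\vskip .5em\noindent
{\bf Conventions.}
Operads are colored and nonsymmetric, over an arbitrary field $\bbk$.
Faces of polytopes are nonempty. Throughout, $P$ is a convex polytope in
a real vector space $V$, and $\ell\in V^*$ is not constant on any edge
of~$P$. We write $L_F\subset V$ for the linear space parallel to a face
$F$, and $\varphi|_F$ for the restriction of a functional to $L_F$. The
face of $F$ on which $\varphi$ is maximal is denoted by $F^\varphi$.

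\section{Recollections}
\label{s:rec}

The references for the three parts of this section are \cite{AP},
\cite{BKS,BS} and \cite{Fr,vdL,LV}, respectively.

\subsection{The operad of a directed polytope}
\label{s:operads}
Direct the edges of $P$ by increasing $\ell$. Every face $F$ has a bottom
vertex $\min F$ and a top vertex $\max F$. Write $F\le G$ if there is a
directed path, possibly of length zero, from $\max F$ to $\min G$. A
{\em chain in $F$} is a sequence $w=(F_1,\dots,F_n)$, $n\ge1$, of faces
of $F$ with $F_1\le\cdots\le F_n$. We write $(w;F)$ when $F$ has to be
displayed. The chain $(F;F)$ is {\em trivial}. The {\em excess} is
\[
e(w;F):=(\dim F-1)-\sum_{i=1}^n(\dim F_i-1),
\]
and $P$ is {\em short} if every nontrivial chain in every face has
positive excess.

If $g=(G_1,\dots,G_k)$ is a chain in $F$ and $w_j$ is a chain in $G_j$
for each $j$, then the concatenation $w=w_1\cdots w_k$ is a chain in $F$,
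and
\begin{equation}
\label{e:additive}
e(w;F)=e(g;F)+\sum_j e(w_j;G_j).
\end{equation}
We call $(g;w_1,\dots,w_k)$ a {\em factorization} of $w$, with {\em outer
chain} $g$ and {\em blocks} $(w_j;G_j)$. The operad $\oO_P$ has the faces
as colors, the chains as a basis, and concatenation as composition. Its
inner grading in~\cite{AP} is determined by the colors, and we omit it.

A suboperad spanned by chains has a {\em Poincar\'e--Hilbert
endomorphism} of the algebra of noncommutative power series in the faces,
with coefficients in ${\mathbb Z}[t^{\pm1}]$. It is given by
$f_t(F):=\sum_w t^{e(w;F)}w$, summed over the chains in $F$ that belong
to the suboperad. By~\eqref{e:additive},
\begin{equation}
\label{e:square}
f_t(f_{-t}(F))=\sum_w t^{e(w;F)}
\Big(\sum_{(g;w_1,\dots,w_k)}(-1)^{e(g;F)}\Big)\,w ,
\end{equation}
where the inner sum runs over the factorizations of $w$ in the suboperad.

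\subsection{Cellular strings}
\label{s:strings}
A {\em cellular string} of $F$, or simply a string, is a chain
$(F_1,\dots,F_n)$ of faces of positive dimension with
$\min F_i=u_{i-1}$ and $\max F_i=u_i$, where $u_0=\min F$ and
$u_n=\max F$. It is {\em proper} if it differs from $(F)$.

In a factorization of a string $w$, the vertex shared by $w_j$ and
$w_{j+1}$ lies in $G_j\cap G_{j+1}$, so it equals both $\max G_j$ and
$\min G_{j+1}$. Hence $g$ is a string of $F$, and $w_j$ is a string
of~$G_j$. In this situation we write $w\preceq g$. This is the usual
refinement order, and the factorizations of $w$ correspond bijectively to
the strings $g\succeq w$.

Let $\dim F\ge1$ and $\varphi\in L_F^*$. As $t$ runs through $\R$, the
face $F^{\varphi+t\ell}$ runs through
\begin{equation}
\label{e:shadow}
u_0,\ F_1,\ u_1,\ \dots,\ F_n,\ u_n
\end{equation}
for a string $(F_1,\dots,F_n)$. Each $F_i$ occurs for a single $t$, and
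each $u_i$ on an open interval. The strings obtained in this way are
called {\em coherent}.

\begin{theorem}
\label{t:BKS}
Let $d:=\dim F\ge1$.
\begin{itemize}
\item[(i)] {\rm (Billera--Sturmfels \cite{BS})} The coherent strings of
$F$ form the poset of faces of a convex polytope $\Sigma(F)$ of dimension
$d-1$.
\item[(ii)] {\rm (Billera--Kapranov--Sturmfels \cite[Theorem~1.2]{BKS})}
The order complex of the poset of all proper strings of $F$ is homotopy
equivalent to $S^{d-2}$.
\end{itemize}
\end{theorem}

\subsection{Koszul duality}
\label{s:koszul}
Let $\oP$ be an operad with a nonnegative weight grading, whose weight
zero part is spanned by the identities. Its bar construction $B\oP$ is
spanned by planar trees with vertices decorated by operations of positive
weight, and is graded by the number of vertices. The operad is {\em
Koszul} if the homology of $B\oP$ in weight $e$ lies in degree $e$, for
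all~$e$. In that case $\oP$ is quadratic, this homology is the Koszul
dual cooperad $\oP^\ash$, and the cobar construction $\Omega\oP^\ash$ is
the minimal model of $\oP$. Moreover, the Koszul complex
$\oP^\ash\circ\oP$ is acyclic in positive weights.

We call a Koszul operad {\em self-dual} if the linear dual of $\oP^\ash$
is isomorphic to the componentwise tensor product
$\oP\otimes\End_\varepsilon$. Here $\End_\varepsilon$ is the endomorphism
operad of a family $\varepsilon$ of graded lines indexed by the colors.
In other words, $\oP^!\cong\oP$ up to a suspension of each color. In
characteristic $2$ this gives an isomorphism of the underlying ungraded
operads. Our negative results use only the equality of the dimensions of
the components of $\oP^\ash$ and $\oP$, so they do not depend on sign
conventions.

\section{Minimal model for coherent chains}
\label{s:model}

In this section $P$ is not assumed to be short.

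\subsection{Coherent chains}
Let $w=(F_1,\dots,F_n)$ be a sequence of faces of $F$. For
$x=(\varphi,s_1,\dots,s_{n-1})\in L_F^*\oplus\R^{n-1}$ put
$\varphi_i:=\varphi+(s_1+\cdots+s_{i-1})\,\ell|_F$. Consider the linear
map
\[
A_w\colon L_F^*\oplus\R^{n-1}\longrightarrow\bigoplus_{i=1}^n L_{F_i}^*,
\qquad x\longmapsto(\varphi_i|_{F_i})_i,
\]
and denote its kernel by $E(w;F)$. The dimension of the source minus the
dimension of the target is $e(w;F)$.

\begin{definition}
A {\em witness} for $(w;F)$ is a point $x$ with $s_i>0$ and
$F^{\varphi_i}=F_i$ for all~$i$. We call $(w;F)$ {\em coherent} if it has
a witness. The functional $\ell$ is {\em transversal} if $A_w$ is
surjective for every coherent $(w;F)$.
\end{definition}

By~\eqref{e:shadow}, a coherent sequence is a chain, and for strings the
two meanings of coherence agree. All chains of length one are coherent.
A pair $(F_1,F_2)$ is coherent if and only if the open normal cone of
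$F_1$, translated by $\ell$, meets that of~$F_2$. This is the
displacement condition mentioned in the introduction.

\begin{theorem}
\label{t:model}
Let $P$ be a convex polytope.
\begin{itemize}
\item[(i)] All functionals in a nonempty Zariski open subset of $V^*$ are
transversal. So is every functional for which $P$ is short.
\item[(ii)] If $\ell$ is transversal, then the coherent chains span a
suboperad $\oR_P\subset\oO_P$, and the nontrivial ones have positive
excess. With the excess as weight, $\oR_P$ is Koszul and self-dual.
\item[(iii)] In that case the minimal model of $\oR_P$ has one generator
for each nontrivial coherent chain $(w;F)$. Its component at $(w;F)$ is
the cellular chain complex of a simple convex polytope $K(w;F)$ of
dimension $e(w;F)-1$.
\end{itemize}
\end{theorem}

A small perturbation of $\ell$ does not change the directions of the
edges. The theorem therefore applies to every linearly directed polytope.
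We prove it in Subsection~\ref{s:proof}, after three preparatory steps.

\subsection{A transversality lemma}
An element $(v_i)\in\bigoplus L_{F_i}$ annihilates the image of $A_w$ if
and only if
\begin{equation}
\label{e:relation}
v_1+\cdots+v_n=0\quad\text{and}\quad\ell(v_i)=0\ \text{ for all } i.
\end{equation}
We call such a family a {\em relation}. Thus $A_w$ is surjective exactly
when the sum of the spaces $L_{F_i}\cap\ker\ell$ is direct. The next
lemma is related to Lov\'asz's description of generic hyperplane sections
of a family of subspaces~\cite{Lo}, but it has a short direct proof.

\begin{lemma}
\label{l:generic}
The transversal functionals include a nonempty Zariski open set.
\end{lemma}

\begin{proof}
For a set $S$ of faces of positive dimension, let
\[
Z_S(\ell):=\{(\psi,(t_G))\in V^*\oplus\R^S\mid
(\psi+t_G\ell)|_G=0\text{ for all }G\in S\}.
\]
This is the kernel of a matrix that depends polynomially on $\ell$. Let
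$U$ be the set of functionals, not constant on any edge, at which each of
these finitely many matrices attains its largest rank. It is nonempty and
Zariski open, and each $Z_S$ is a vector bundle over $U$.

Let $\ell\in U$, and let $S$ consist of the members of positive dimension
of a coherent chain. They are distinct, and the other members do not
contribute to relations. Extending the functional $\varphi$ of a witness
to $V$, we get a point $(\psi,(t_G))$ of $Z_S(\ell)$ with pairwise
distinct $t_G$. Extend this point to a smooth local section of $Z_S$.

Fix a relation $(v_G)$ for $\ell$. The identity $(\psi+t_G\ell)(v_G)=0$
holds along the section. Differentiating it in a direction $\eta\in V^*$
gives
\[
\dot\psi(v_G)+\dot t_G\,\ell(v_G)+t_G\,\eta(v_G)=0 .
\]
Summing over $G$ and using~\eqref{e:relation}, we obtain
$\eta(\sum t_Gv_G)=0$. Since $\eta$ is arbitrary, $(t_Gv_G)$ is again a
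relation. By iteration, $\sum t_G^mv_G=0$ for all $m\ge0$. The
Vandermonde matrix of the $t_G$ is invertible, so all $v_G$ vanish.
\end{proof}

\subsection{Faces represent factorizations}
For a coherent chain define
\[
C(w;F):=\{x\in E(w;F)\mid s_i\ge0\text{ and }F_i\subset F^{\varphi_i}
\text{ for all }i\}.
\]
This is a polyhedral cone. It is pointed, because the normal cones of $F$
in $L_F^*$ are. Its interior in $E(w;F)$ is the set of witnesses. It is
zero if and only if $w$ is trivial.

Call a factorization {\em coherent} if its outer chain and its blocks
are. For a factorization of a coherent chain the condition on the blocks
is automatic, since a witness for $(w;F)$ restricts to one for
$(w_j;G_j)$. Each factorization gives an exact sequence
\begin{equation}
\label{e:exact}
0\longrightarrow E(g;F)\longrightarrow E(w;F)
\stackrel{r}{\longrightarrow}\bigoplus_jE(w_j;G_j).
\end{equation}
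The first map repeats the $j$th functional along the $j$th block, putting
$s_i=0$ inside the blocks. The map $r$ restricts the functionals of the
$j$th block to $G_j$ and retains the $s_i$ inside that block.

\begin{lemma}
\label{l:faces}
Let $(w;F)$ be coherent. The faces of $C(w;F)$ correspond bijectively to
the coherent factorizations of $w$. The face belonging to
$(g;w_1,\dots,w_k)$ is $C(g;F)$, embedded by~\eqref{e:exact}.
\end{lemma}

\begin{proof}
Given $x\in C(w;F)$, cut $w$ into blocks at the places where $s_i>0$. Let
$G_j$ be the common value of $F^{\varphi_i}$ on the $j$th block. Deleting
repetitions from $x$ gives a witness for $g=(G_1,\dots,G_k)$, so we have
obtained a coherent factorization. It records exactly which of the
inequalities defining $C(w;F)$ are equalities at $x$. Conversely, the
points that give a prescribed coherent factorization are the images of
the witnesses for its outer chain. They form a nonempty set with closure
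$C(g;F)$.
\end{proof}

\begin{lemma}
\label{l:short}
If $P$ is short, then $\ell$ is transversal.
\end{lemma}

\begin{proof}
We show by induction on $n+\dim F$ that $A_w$ is surjective for coherent
$(w;F)$. This is clear if $w$ is trivial. Otherwise choose an extremal
ray of $C(w;F)$, and let $(g;w_1,\dots,w_k)$ be its factorization. Then
$g$ is nontrivial and $\dim E(g;F)=1\le e(g;F)$, so $A_g$ is surjective.
The sum of the spaces $L_{G_j}\cap\ker\ell$ is therefore direct. Since
$g$ is nontrivial, the induction hypothesis applies to each block. Hence
the sum of all $L_{F_i}\cap\ker\ell$ is direct.
\end{proof}

For the rest of this section $\ell$ is transversal. Thus
$\dim C(w;F)=e(w;F)$ for all coherent chains. We denote the dual of a
cone $C$ by $C^\vee$.

\begin{lemma}
\label{l:glue}
If $(g;F)$ and all $(w_j;G_j)$ are coherent, then $w=w_1\cdots w_k$ is
coherent in~$F$. The map $r$ in~\eqref{e:exact} is surjective, and it
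identifies the face of $C(w;F)^\vee$ dual to $C(g;F)$ with
$\bigoplus_jC(w_j;G_j)^\vee$.
\end{lemma}

\begin{proof}
We always have $\dim E(w;F)\ge e(w;F)$. By transversality
and~\eqref{e:additive}, the dimensions of the two outer terms
of~\eqref{e:exact} add up to $e(w;F)$. So $r$ is surjective.

Let $x\in E(w;F)$ be the image of a witness for $g$. Choose any witnesses
for the blocks and lift them to $y\in E(w;F)$. Denote the functionals of
$x$ and $y$ by $\varphi_i$ and $\psi_i$. For small $\epsilon>0$, all
coordinates $s_i$ of $x+\epsilon y$ are positive. For $i$ in the $j$th
block we also have
\[
F^{\varphi_i+\epsilon\psi_i}=(F^{\varphi_i})^{\psi_i}=G_j^{\psi_i}=F_i .
\]
Thus $x+\epsilon y$ is a witness for $w$. The closed cone $r(C(w;F))$ is
contained in $\prod_jC(w_j;G_j)$, and we have just seen that it contains
the interior of this product. The two cones are therefore equal, and the
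last assertion follows by duality.
\end{proof}

\subsection{Truncations}
For each nontrivial coherent $(w;F)$ choose a linear form $\lambda_{w;F}$
on $E(w;F)$ that is positive on $C(w;F)\setminus\{0\}$. Real numbers
$c_{w;F}$ will be chosen below.

A {\em bracket} of $(w;F)$ is a coherent factorization $b$ with exactly
one nontrivial block $(w';G)$. We put $\lambda_b:=\lambda_{w';G}\circ r$
and $c_b:=c_{w';G}$. By Lemma~\ref{l:glue}, $\lambda_b$ lies in the
relative interior of the face of $C(w;F)^\vee$ dual to $b$. The bracket
with outer chain $(F)$ is called the {\em top} one.

A {\em tree} for $(w;F)$ is a planar rooted tree with edges colored by
faces, with leaves $w$ and root $F$, each of whose vertices is a
nontrivial coherent chain. A vertex determines a bracket, whose
nontrivial block is the composite of the subtree rooted at that vertex.
These brackets are distinct and determine the tree, so we regard a tree
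as a set of brackets. Contracting an internal edge deletes one bracket
other than the top one.

\begin{lemma}
\label{l:truncate}
The numbers $c_{w;F}$ can be chosen so that the following holds for every
nontrivial coherent $(w;F)$. The inner normal fan of
\[
\Pi(w;F):=\{x\in E(w;F)\mid\lambda_b(x)\ge c_b
\text{ for all brackets }b\}
\]
is a simplicial fan with support $C(w;F)^\vee$. Its cones that meet the
interior of the support correspond bijectively to the trees $T$ for
$(w;F)$, and the rays of the cone of $T$ are spanned by the $\lambda_b$,
$b\in T$.
\end{lemma}

\begin{proof}
We use induction on $e=e(w;F)$ and write $C:=C(w;F)$. If $e=1$, there is
one bracket and one tree, and any $c_{w;F}$ will do. Let $e\ge2$, and let
$\Pi'$ be the polyhedron defined by all brackets except the top one.

A proper face $\Phi$ of $C^\vee$ belongs to a coherent factorization
$(g;w_1,\dots,w_k)$ with $g$ nontrivial, and equals
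$\bigoplus_jC(w_j;G_j)^\vee$. The form $\lambda_b$ lies in $\Phi$ if and
only if $C(g;F)$ is contained in the face of $b$. By
Lemmas~\ref{l:faces} and~\ref{l:glue}, this happens exactly when $b$
comes from a bracket of one of the blocks $(w_j;G_j)$. By induction,
these forms generate $\Phi$. A pointed cone of dimension at least two is
generated by its proper faces. So the normal fan of $\Pi'$ has support
$C^\vee$, and the recession cone of $\Pi'$ is $C$.

The restriction of this normal fan to the face $\Phi$ depends only on the
inequalities with $\lambda_b\in\Phi$. It is thus the product of the
normal fans of the $\Pi(w_j;G_j)$, taken over the nontrivial blocks. By
induction it is simplicial, and its cones meeting the relative interior
of $\Phi$ are given by a choice of a tree for each nontrivial block.
Grafting these trees onto a root vertex $(g;F)$, we identify the cones in
the boundary of $C^\vee$ with the trees for $(w;F)$. The rays of such a
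cone are given by all brackets of the tree except the top one.

Now take $c_{w;F}$ larger than the values of $\lambda_{w;F}$ at all
vertices of $\Pi'$. The inequality $\lambda_{w;F}\ge c_{w;F}$ removes all
bounded faces of $\Pi'$. Since $\lambda_{w;F}$ is positive on
$C\setminus\{0\}$, its boundary hyperplane crosses the relative interior
of every unbounded face. The unbounded faces are dual to the cones in the
boundary of $C^\vee$. The new normal fan therefore consists of these
cones and of their joins with the ray of $\lambda_{w;F}$.
\end{proof}

Let $K(w;F)$ be the facet of $\Pi(w;F)$ on which
$\lambda_{w;F}=c_{w;F}$. It is a simple polytope whose faces are the
trees for $(w;F)$. A tree with $m$ vertices is a face of dimension
$e(w;F)-m$.

\begin{example}
Let $F$ be a vertex, and let $w$ consist of $n\ge2$ copies of it. Then
$C(w;F)=\R_{\ge0}^{n-1}$, and the brackets are the intervals of length at
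least two in $\{1,\dots,n\}$. The polytope $K(w;F)$ is the associahedron,
presented as a truncated simplex.
\end{example}

\subsection{Proof of Theorem~\ref{t:model}}
\label{s:proof}
Part (i) consists of Lemmas~\ref{l:generic} and~\ref{l:short}. Let $\ell$
be transversal. Coherent chains span a suboperad by Lemma~\ref{l:glue}.
A nontrivial one has excess $\dim C(w;F)>0$, so the excess is a weight
grading as in Subsection~\ref{s:koszul}.

\smallskip\noindent{\em Koszulity.}
Fix a nontrivial coherent $(w;F)$ of excess $e$. The complex
$B\oR_P(w;F)$ is spanned by the trees for $(w;F)$ with ordered vertices,
a reordering acting by its sign. Up to a global sign, the differential is
the alternating sum of the deletions of the brackets other than the top
one. An order of the vertices orients the corresponding cone of
Lemma~\ref{l:truncate}. So $B\oR_P(w;F)$ is the chain complex of that fan
modulo its boundary. Equivalently, it is the cellular cochain complex of
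$K(w;F)$, with the faces of dimension $e-m$ placed in degree $m$. Since
$K(w;F)$ is convex, the homology is one-dimensional and lies in
degree~$e$. It is spanned by the fundamental cycle, the sum of all
maximal cones oriented by one orientation of $E(w;F)^*$. Hence $\oR_P$ is
Koszul.

\smallskip\noindent{\em Self-duality.}
For a real vector space $W$, let $\Or(W)$ be the line over $\bbk$ spanned
by the orientations of $W$, opposite orientations being negatives of each
other. We place it in cohomological degree $\dim W$. A short exact
sequence gives an isomorphism $\Or(W')\otimes\Or(W/W')\cong\Or(W)$. As
for determinants~\cite{KM}, these isomorphisms are associative and obey
the Koszul sign rule. The sequences~\eqref{e:exact} thus make the lines
$\Or(E(w;F))$, for coherent $(w;F)$, into an operad $\oE$.

The dual of $\oR_P^\ash$ is the quotient of the free operad on the
coherent chains of excess one, placed in degree one, by the annihilators
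of the fundamental cycles. Map this free operad to $\oE$ by sending each
generator to the orientation given by its ray $C(w;F)$. A tree with
ordered vertices $b_1,\dots,b_e$ is then sent to the orientation given by
the coordinates $\lambda_{b_1},\dots,\lambda_{b_e}$.

To see this, note first that the latter orientation does not depend on
the choice of the forms $\lambda$, since the choices form a convex set
and always yield a basis. Now cut the tree along an internal edge, and
consider the corresponding sequence~\eqref{e:exact}. The coordinates of
the part that is cut off are pulled back from the quotient. The remaining
coordinates restrict on $E(g;F)$ to an admissible choice for the part
containing the root. The assertion follows by induction.

Our map is therefore evaluation on the fundamental cycle, so it induces
an isomorphism $(\oR_P^\ash)^*\cong\oE$. Next, the surjection $A_w$ gives
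an isomorphism
\begin{equation}
\label{e:or}
\Or(E(w;F))\cong
{\rm Hom}\Big(\bigotimes_i\Or(L_{F_i}^*),\Or(L_F^*)\Big)
\otimes\Or(\R^{n-1}).
\end{equation}
We check that it respects compositions. Let $w$ arise from
$g=(G_1,\dots,G_k)$ by substituting a chain $w'$ of length $m$ for $G_j$.
Then
\[
A_w=({\rm id}\oplus A_{w'}\oplus{\rm id})\circ
(A_g\oplus{\rm id}_{\R^{m-1}})\circ({\rm id}\oplus\theta).
\]
Here $\theta\colon\R^{n-1}\to\R^{k-1}\oplus\R^{m-1}$ splits off the
coordinates $s_j,\dots,s_{j+m-2}$ and, if $j<k$, adds their sum to
$s_{j+m-1}$. The exact sequence of the kernels of this composite
is~\eqref{e:exact}. On orientations, $\theta$ acts as the mere splitting
of the coordinates, and this splitting is the composition law of the
suspension operad $n\mapsto\Or(\R^{n-1})$. The suspension operad is the
endomorphism operad of a line of degree $-1$. Hence~\eqref{e:or} is an
isomorphism of operads $\oE\cong\oR_P\otimes\End_\varepsilon$, where
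$\varepsilon_F$ is a line of degree $\dim F-1$. This proves~(ii).

\smallskip\noindent{\em The minimal model.}
It is $\Omega\oR_P^\ash$, so it has one generator for each nontrivial
coherent chain. By self-duality, its component at $(w;F)$ is, up to a
shift, the linear dual of $B\oR_P(w;F)$. A tree with $m$ vertices has
degree $e-m$ in it. This is the cellular chain complex of $K(w;F)$, which
proves~(iii).\qed

\begin{corollary}
\label{c:involution}
For transversal $\ell$, the Poincar\'e--Hilbert endomorphism of $\oR_P$
is the identity modulo $t$ and satisfies $f_t\circ f_{-t}={\rm id}$. Its
reduction modulo $2$ is thus an involution, that is, an integrated
$A_\infty$-coalgebra structure on the cellular chains of $P$ in the sense
of~\cite{AP}.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:faces}, the inner sum in~\eqref{e:square} is the
alternating count of the faces of $C(w;F)$. It vanishes for a nonzero
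pointed cone, by Euler's relation.
\end{proof}

\section{The case of all chains}
\label{s:all}

We now determine when Theorem~\ref{t:model} describes the whole of
$\oO_P$, and compare the answer with shortness.

\subsection{A criterion}

\begin{theorem}
\label{t:criterion}
For any $P$ and $\ell$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The operad $\oO_P$ is Koszul and self-dual.
\item[(ii)] The Poincar\'e--Hilbert endomorphism of $\oO_P$ is an
involution modulo~$2$.
\item[(iii)] Every cellular string of $P$ is coherent.
\item[(iv)] The functional $\ell$ is transversal and $\oO_P=\oR_P$.
\end{itemize}
If they hold, then $P$ is short.
\end{theorem}

By~\eqref{e:square}, condition (ii) says that every nontrivial chain has
an even number of factorizations. We first exploit this under an
additional assumption.

\begin{lemma}
\label{l:parity}
If $\ell$ is transversal and {\rm(ii)} holds, then every string of every
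face $F$ is coherent.
\end{lemma}

\begin{proof}
We use induction on $d=\dim F$. The cases $d\le2$ are clear, so let
$d\ge3$. By induction and Theorem~\ref{t:BKS}(i), the refinements of a
proper string $(F_1,\dots,F_n)$ form the poset of faces of the polytope
$\prod_i\Sigma(F_i)$. The proper strings of $F$ are therefore the cells
of a regular CW complex $X$, cf.~\cite{Bj}. By Theorem~\ref{t:BKS}(ii),
$X\simeq S^{d-2}$. By Lemma~\ref{l:glue} and induction, the coherent
cells form a subcomplex $Y$. It is isomorphic to the boundary of
$\Sigma(F)$, a sphere of dimension $d-2$.

Suppose that $X\ne Y$. Let $k$ be the largest dimension of an incoherent
cell, and let $z$ be the sum modulo $2$ of all incoherent $k$-cells.
These cells are maximal in $X$. As $X$ is connected, $k\ge1$.

We claim that $z$ is a cycle. Let $w$ be a $(k-1)$-cell, and let $M$ be
the number of incoherent $k$-cells containing it. By (ii), the number of
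strings $g\succeq w$, including $(F)$, is even. If $w$ is incoherent,
this number is $M+2$. If $w$ is coherent, it is $M$ plus the number of
faces of $C(w;F)$, and the latter number is even by Euler's relation. In
both cases $M$ is even, as claimed.

The cycle $z$ consists of maximal cells, so it is not a boundary. Hence
$k=d-2$ and $\dim X=d-2$. But then $z$ and the fundamental cycle of $Y$
are linearly independent in $H_{d-2}(X;{\mathbb F}_2)\cong{\mathbb F}_2$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Condition (iv) implies both (i) and shortness, by Theorem~\ref{t:model}.

(i)$\Rightarrow$(ii). The component of the Koszul complex at a nontrivial
chain is acyclic, so its total dimension is even. By self-duality, this
dimension is the number of factorizations of the chain.

(iii)$\Rightarrow$(iv). Let $w$ be a chain in a face $F$. Fill its gaps
by directed paths in $P$, and join it in the same way to $\min P$ and
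$\max P$. We get a string of $P$ whose sequence~\eqref{e:shadow} contains
all members of $w$. This string is coherent, and each of its vertices
$u_i$ occurs on an open interval. So there are $\varphi$ and
$t_1<\cdots<t_n$ with $P^{\varphi+t_i\ell}=F_i$. This is also trivially
true when $P$ is a point. Restriction to $F$ gives a witness for $(w;F)$.
Thus all chains are coherent.

Suppose now that $(w;F)$ has a nonzero relation $(v_i)$. If $v_i=0$, put
$H_i:=F_i$. Otherwise move from a relative interior point of $F_i$ in the
direction $v_i$ until a proper face $H_i$ of $F_i$ is reached. The
sequence $(H_1,\dots,H_n)$ is a chain in $F$, so it has a witness. The
functionals of this witness satisfy $\varphi_i(v_i)>0$ whenever
$v_i\ne0$. On the other hand, $\sum_i\varphi_i(v_i)=0$
by~\eqref{e:relation}. This contradiction shows that $\ell$ is
transversal.

(ii)$\Rightarrow$(iii). By Lemma~\ref{l:generic} there is a transversal
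$\ell'$ that directs the edges in the same way as $\ell$, and thus has
the same operad $\oO_P$. By Lemma~\ref{l:parity}, condition (iii) holds
for $\ell'$. By the implications already proved, $P$ is short. Then
$\ell$ itself is transversal by Lemma~\ref{l:short}, and
Lemma~\ref{l:parity} applies to it.
\end{proof}

\begin{remark}
Contrary to an assertion in~\cite{AP}, a product of short polytopes need
not be short. If $Q$ is a polygon with a directed path of three edges
$a,b,c$, then the chain $(a\times a,b\times b,c\times c)$ in $Q\times Q$
has excess zero. So $Q\times Q$ satisfies none of the conditions of
Theorem~\ref{t:criterion}.
\end{remark}

\subsection{Simple polytopes}

\begin{theorem}
\label{t:simple}
A simple polytope satisfies the conditions of Theorem~\ref{t:criterion}
if and only if it is short.
\end{theorem}

\begin{proof}
Let $P$ be simple and short. By Lemma~\ref{l:short}, $\ell$ is
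transversal. Fix a vertex $u\ne\max P$. Since $P$ is simple, the edges
leaving $u$ span a face $U$ with $\min U=u$. We prove the following claim
by induction on $e=e(w;P)$.

\smallskip
{\em If $w=(F_1,\dots,F_n)$ is coherent in $P$ and $\max F_n=u$, then
$(w,U)$ is coherent in $P$.}
\smallskip

Put $C:=C(w;P)$. Suppose first that some proper face of $C$ has an outer
chain $g$ whose last member has top vertex $u$. The excess of $g$ is
smaller than $e$, so $(g,U)$ is coherent by induction. Then $(w,U)$ is
coherent by Lemma~\ref{l:glue}.

Suppose that there is no such face. Consider the linear map
$\rho\colon E(w;P)\to L_U^*$ given by $x\mapsto\varphi_n|_U$, and the
normal cone $N\subset L_U^*$ of $U$ at $u$. For $x\in C$ we have
$u\in P^{\varphi_n}$, and therefore
\[
U^{\rho(x)}=U\cap P^{\varphi_n}.
\]
If $x$ is interior to $C$, this face is $U\cap F_n=\{u\}$, so $\rho(x)$
is interior to $N$. If $x$ lies on the boundary of $C$, then $u$ is not
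the top vertex of $P^{\varphi_n}$, by our assumption. This face then
contains an edge leaving $u$, so $\rho(x)$ lies on the boundary of $N$.

It follows that $C=\rho^{-1}(N)$. Indeed, consider a segment from an
interior point of $C$ to a point of $\rho^{-1}(N)$. Except possibly for
its endpoint, it is mapped to the interior of $N$, so it cannot meet the
boundary of $C$ before that endpoint. Since $C$ is pointed, $\rho$ is
injective. Shortness gives
\[
1\le e((w,U);P)=e-\dim U+1,
\]
that is, $\dim E(w;P)\ge\dim U$. Thus $\rho$ is bijective.

The functional $-\ell|_U$ is interior to $N$, so it equals $\rho(x)$ for
a witness $x$. Then $\varphi_n+\ell$ vanishes on the edges leaving $u$.
It is negative on the remaining edges at $u$, oriented away from $u$,
because there $\varphi_n\le0$ and $\ell<0$. Hence $P^{\varphi_n+\ell}=U$,
and $x$ together with $s_n=1$ is a witness for $(w,U)$. The claim is
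proved.

Every face $G$ with $\min G=u$ is contained in $U$. Since $(G;U)$ is
coherent, Lemma~\ref{l:glue} allows us to replace $U$ by $G$ in the
claim. By induction on the length, all initial segments of a string of
$P$ are coherent. This gives condition~(iii).
\end{proof}

\begin{corollary}
The operads of freehedra are Koszul and self-dual.
\end{corollary}

\begin{proof}
Directed freehedra are short~\cite{P1}. They are realized by the
$(1,n)$-Hochschild polytopes, which are simple and directed by a linear
functional~\cite{PP}.
\end{proof}

\subsection{Polytopes of dimension three}

\begin{theorem}
\label{t:three}
A polytope of dimension at most three satisfies the conditions of
Theorem~\ref{t:criterion} if and only if it is short.
\end{theorem}

\begin{proof}
In dimensions at most two all strings are coherent. Let $P$ be a short
$3$-polytope. Then $\ell$ is transversal, and no $2$-faces satisfy
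$H'\le H$, since $(H',H)$ would have excess zero.

If at least two edges leave a vertex $u$, then each of them lies in a
$2$-face with bottom vertex $u$. Indeed, these edges and $2$-faces are
the vertices and the bounded edges of the section of the tangent cone at
$u$ by the level $\ell(u)+1$, and the graph of a pointed polyhedron is
connected. The symmetric statement holds for entering edges.

Let $H$ be a $2$-face. By the above, at most one edge enters any vertex
$u\le\min H$, and at most one edge leaves any vertex $u\ge\max H$. So
exactly one string contains $H$ as a member. It is coherent, because it
must be the string~\eqref{e:shadow} of a functional $\varphi$ with
$P^\varphi=H$.

It remains to consider a string $w$ consisting of edges. Let $u$ be its
last vertex with at least two leaving edges. There is such a vertex, as
$\min P$ has this property. The edge of $w$ leaving $u$ lies in a
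$2$-face $H$ with $\min H=u$. From there on the path has no choice, so it
follows the boundary of $H$ up to $\max H$. Thus $w$ is obtained from the
string containing $H$ by substituting a string of the polygon $H$. It is
coherent by Lemma~\ref{l:glue}.
\end{proof}

\subsection{Counterexamples in higher dimensions}

\begin{theorem}
\label{t:counter}
For every $d\ge4$ there is a short $d$-polytope $P$, directed by a linear
functional, such that $\oO_P$ is not quadratic, and hence not Koszul.
Moreover, the Poincar\'e--Hilbert endomorphism of $\oO_P$ is not an
involution modulo~$2$.
\end{theorem}

\begin{proof}
We call the value of $\ell$ the height. Take a tetrahedron in $\R^3$ with
vertices $1,2,5,6$, named after their heights. Add a vertex $3$ of height
$3$ just beyond the facet $256$, and a vertex $4$ of height $4$ just
beyond the facet $125$. Let $Q$ be the resulting simplicial polytope, and
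let $c$ be an interior point of $Q$ of height $7/2$. Define
$P\subset\R^3\times\R$ to be the bipyramid over $Q$ with apexes
$p=(c,1)$ and $q=(c,-1)$. The height is taken to be independent of the
last coordinate. Then $P$ is a simplicial $4$-polytope, and its only
pairs of nonadjacent vertices are
\begin{equation}
\label{e:nonedges}
13,\quad 34,\quad 46,\quad pq.
\end{equation}
In particular, $\ell$ is not constant on any edge. No proper face
contains any of the pairs~\eqref{e:nonedges}. Below, $x$ stands for $p$
or $q$.

\smallskip\noindent{\em The polytope is short.}
A chain in a simplex $F$ satisfies $\sum\dim F_i\le\dim F$, so it has
positive excess unless it is trivial. This takes care of the proper
faces. For a nontrivial chain $w$ in $P$ we must show that
$\delta(w):=\sum(\dim F_i-1)\le2$.

Call a face {\em large} if its dimension is at least two.
By~\eqref{e:nonedges}, the large faces lying in heights $\le7/2$ are
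$12x$ and $23x$. Those lying in heights $\ge7/2$ are $x45$ and $x56$. In
particular, every large face meets the level $7/2$. If a chain contains
two large faces, then the first must end and the second must start at
this level. They are then triangles, and there is no third large face, so
$\delta(w)\le2$. If the chain contains at most one large face and does
not contain $P$, then again $\delta(w)\le2$. If it contains $P$, its
other members are vertices, and there is at least one of them. So
$\delta(w)\le3-1$.

\smallskip\noindent{\em The operad is not quadratic.}
Consider the chain $(23,45;P)$. It is a chain because of the path
$3\to p\to4$. Any tree monomial representing it has exactly one binary
vertex. The output of that vertex contains $3$ and $4$, so it is $P$. Its
inputs are faces $G\supset23$ and $G'\supset45$ with $G\le G'$. Thus $G$
lies in heights $\le4$ and $G'$ in heights $\ge3$.
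By~\eqref{e:nonedges}, and since $p$ and $q$ are incomparable, the pair
$(G,G')$ is one of
\[
(23,45),\quad(23x,45),\quad(23,x45),\quad(23x,x45).
\]
Our chain therefore has exactly two expressions as a tree monomial in
indecomposable operations, namely
\[
T_x:=(23x,x45;P)\circ\big((23;23x),(45;x45)\big),\qquad x=p,q.
\]
Each of them has three vertices, and they have no operation in common.

All components of $\oO_P$ are at most one-dimensional. So in a quadratic
presentation the generators would be, up to scalars, the indecomposable
chains. The relations with three vertices would be spanned by quadratic
relations composed with one more generator. All monomials in such an
element have that generator in common. In our component, such an element
is thus a multiple of $T_p$ or of $T_q$. It must be zero, since both
monomials are nonzero in $\oO_P$. Hence the relation $T_p=T_q$ does not
follow from quadratic ones.

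\smallskip\noindent{\em The endomorphism is not an involution.}
Consider the string $w=(12,23,3p,p4,45,56)$. By~\eqref{e:nonedges}, a
proper string $g\succeq w$ can differ from $w$ only by replacing
$(23,3p)$ with $23p$, or $(p4,45)$ with $p45$, or both. Together with
$(P)$ this gives five factorizations, an odd number.

\smallskip\noindent{\em Higher dimensions.}
Let $P'$ be a pyramid over a short polytope $P$, with an apex $a$ lower
than all vertices of $P$. The chains in the faces of $P$ are unchanged,
so both failures persist in $P'$. It suffices to show that $P'$ is short.
Nontrivial chains in the face $a$ clearly have positive excess.

Let $F$ be a face of $P$ of dimension $m$. Every chain $w'$ in $F$ has
$\delta(w')\le m-1$, with equality only if it is trivial. A chain $w$ in
the pyramid $a*F$ begins with $k\ge0$ copies of $a$. If it has no other
members, then $\delta(w)\le-1$. Otherwise it continues with a chain
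$w'=(G_1,G_2,\dots)$ in $F$, in which $G_1$ may be replaced by $a*G_1$.
Accordingly, $\delta(w)$ equals $\delta(w')-k$ or $\delta(w')+1-k$. In
all cases $\delta(w)\le m-1$ unless $w=(a*F)$. Since $\dim(a*F)=m+1$, the
pyramid $P'$ is short. Iterating the construction gives all $d\ge4$.
\end{proof}

\end{document}
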